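\documentclass[a4paper,12pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper,left=27mm,right=27mm,top=27mm,bottom=30mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\FGL}{FGL}
\DeclareMathOperator{\FSp}{FSp}
\DeclareMathOperator{\FSU}{FSU}
\DeclareMathOperator{\FOmega}{F\Omega}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
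\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}

\title[Simple locally finite groups with a mixed identity]{A short proof of the classification of simple locally finite groups with a mixed identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bradford, Ersoy, Schneider and Thom determined the infinite simple locally finite groups that satisfy a mixed identity, and the Lie types whose finite simple groups satisfy mixed identities of bounded length. We give short proofs of both theorems, assuming no earlier result on mixed identities. The main point is that every nontrivial conjugacy class of an adjoint simple algebraic group meets the Bruhat cell of a simple reflection. This replaces the analysis of small semisimple and unipotent constants in all characteristics at once.
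\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{mixed identity} of a group $G$ is a nontrivial element of the free product $G\ast\mathbf{F}_r$ that evaluates to $1$ whenever elements of $G$ are put in place of the free generators. It is \emph{singular} if deleting its constants leaves the trivial element of $\mathbf{F}_r$.

For linear groups, the basic results are those of Golubchik and Mikhalev~\cite{GM}, Tomanov~\cite{To} and Gordeev~\cite{Go}. They show that an adjoint simple algebraic group has a mixed identity exactly when its roots have two lengths. Hull and Osin~\cite{HO} treated highly transitive groups, and finite groups were studied in \cite{ST,BST1,BST2}. Building on this work, Bradford, Ersoy, Schneider and Thom proved the following two theorems \cite[Theorems~1 and~2]{BEST}.

\begin{thmintro}\label{thm:main}
An infinite simple locally finite group satisfies a mixed identity precisely when, up to isomorphism, it is
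\begin{enumerate}[(i)]
\item the alternating group on an infinite set,
\item a finitary classical group whose field is finite,
\item a finitary symplectic group whose field is infinite and locally finite, or
\item a simple Chevalley group of type $B_n$, $C_n$ \textup{(}$n\geq2$\textup{)}, $F_4$ or $G_2$ whose field is infinite and locally finite.
\end{enumerate}
The groups in (i), (ii) and (iii) have only singular mixed identities.
\end{thmintro}

Write ${}^a\Phi$ for a Lie type, where $\Phi$ is the root system and $a\in\{1,2,3\}$ is the order of the twist. The parameter $q$ is normalized in Section~\ref{subsec:lie}.

\begin{thmintro}\label{thm:finite}
The finite simple groups of the untwisted types $B_n$, $C_n$ \textup{(}$n\geq2$\textup{)}, $F_4$ and $G_2$ satisfy mixed identities of bounded length. For any other type ${}^a\Phi$, all mixed identities of the simple group ${}^a\Phi(q)$ have length $\Omega_\Phi(q^{1/a})$.
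\end{thmintro}

Our aim is to prove these theorems more simply. Like \cite{BEST}, we use the classification of finite simple groups and the three structure theorems for simple locally finite groups stated in Section~\ref{sec:def}. Beyond these we need only standard facts on Chevalley groups and classical results such as the theorems of Witt, Chevalley--Warning and B\'ezout. There are four simplifications.

\begin{enumerate}[(1)]
\item To exclude groups of Lie type, \cite{BEST} combines Tomanov's criterion, proved over local fields, with Gordeev's description of small constants and, for Suzuki and Ree groups, tables of closures of unipotent classes. We use instead one observation on Bruhat cells (Lemma~\ref{lem:cell}) and the leading coefficient of one polynomial.

\item The identities in (iv) are quoted in \cite{BEST} from \cite[Theorem~3]{Go}, with different constants in the exceptional characteristics. We prove one identity over $\CC$, with constants defined over $\ZZ$, and reduce it modulo $p$.

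\item In large rank, \cite{BEST} builds trajectories by counting vectors. It treats bilinear and unitary forms separately and quotes the alternating and linear cases. We substitute an element that acts as an involution on the trajectory, so that the exponents in the word play no role. One argument then covers all these groups, with a bound independent of the field.

\item Singularity is deduced in \cite{BEST} from estimates for diameters of word images. It follows at once by substituting elements that commute with the constants.
\end{enumerate}

Several ideas are taken from earlier work. The trajectory method comes from \cite{HO,ST,BST2}, and its combination with the theorems of Witt and Chevalley--Warning from \cite[Section~3]{BEST}. The leading coefficient method is that of \cite{GM}; see also \cite{BST1}. It is applied to the adjoint module, in characteristic other than two, in \cite[Appendix~A]{BEST}. Lemma~\ref{lem:cell} is an elementary fact of the kind studied by Ellers and Gordeev~\cite{EG} and, for buildings, by Parkinson and Van Maldeghem~\cite{PVM}; we claim only its application. The point count in Proposition~\ref{prop:count} is a form of \cite[Proposition~5.4]{BGGT}; compare \cite{LP}. Identities built from a long root element and a small semisimple element are due to Tomanov and Gordeev. Our verification uses a projection of the minimal nilpotent orbit, familiar from Brylinski and Kostant~\cite{BK} and Panyushev~\cite{Pa}. The ultraproduct step follows \cite{Ha} and \cite[Section~5]{BEST}. We do not reprove the further results of \cite{BEST}, such as those on critical constants and on the length of nonsingular identities.

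Section~\ref{sec:def} fixes notation and states the structure theorems. Section~\ref{sec:classical} deals with large rank and Section~\ref{sec:algebraic} with a fixed Lie type, ending with Theorem~\ref{thm:finite}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:nonlinear}.

\section{Definitions}\label{sec:def}

\subsection{Words with constants}

Maps act on the left, $g^h=h^{-1}gh$, and $[g,h]=g^{-1}g^h$. Let $\mathbf{F}_r$ be free on $x_1,\dots,x_r$. The \emph{length} of $w\in G\ast\mathbf{F}_r$ is the number of letters $x_i^{\pm1}$ in its reduced form. Its \emph{content} is its image under the retraction onto $\mathbf{F}_r$ that kills $G$. Thus singular means of trivial content.

A free factor is malnormal. So for $1\neq c\in G$ and $y\in G\ast\mathbf{F}_r$,
\begin{equation}\label{eq:malnormal}
y\notin G\quad\Longrightarrow\quad c^y\notin G\ \text{ and }\ [y,c]=(c^{-1})^yc\notin G.
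\end{equation}
The following normalization is essentially \cite[Lemma~2.2]{BST1}.

\begin{lemma}\label{lem:normal}
If a shortest mixed identity of $G$ has length $l<\card{G}$, then $G$ has a mixed identity
\begin{equation}\label{eq:word}
w=c_lx^{\varepsilon_l}\cdots c_1x^{\varepsilon_1},\qquad l\geq1,\quad \varepsilon_j=\pm1,\quad c_j\neq1\text{ for all }j.
\end{equation}
\end{lemma}

\begin{proof}
Conjugate a shortest identity into the form $c_ly_l\cdots c_1y_1$ with letters $y_j$, and put $y_{l+1}=y_1$. By minimality, $c_j\neq1$ whenever $y_{j+1}^{-1}=y_j$. Given an element $g(y)\in G$ for each of the $2r$ letters, replace $y=x_i^{\varepsilon}$ by $g(y)x^{\varepsilon}g(y^{-1})^{-1}$. This is compatible with inversion. After a conjugation, the new constants are $g(y_{j+1}^{-1})^{-1}c_jg(y_j)$. Those with $y_{j+1}^{-1}=y_j$ are nontrivial. If we choose the $g(y)$ one at a time, each other constant is trivial for just one value of the later of its two elements. As $l<\card{G}$, these values can be avoided.
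\end{proof}

\subsection{Simple locally finite groups}

A group is \emph{finitary} if it embeds in $\FGL(V)=\{g\in\GL(V)\mid\rk(g-1)<\infty\}$ for a vector space $V$ over some field. It is \emph{linear} if $V$ can be taken of finite dimension. Let $G$ be an infinite simple locally finite group.

\begin{theorem}[Kegel {\cite{Ke}}; see {\cite[Corollary~2.5]{Hart}}]\label{thm:kegel}
Each finite subgroup $F\leq G$ lies in a finite subgroup $H_F\leq G$ having a maximal normal subgroup $N_F$ with $F\cap N_F=1$.
\end{theorem}

\begin{theorem}[Belyaev, Borovik, Hartley--Shute, Thomas {\cite{Be,Bo,HS,Th}}]\label{thm:linear}
If $G$ is linear, it is a simple group of Lie type, possibly twisted, over an infinite locally finite field.
\end{theorem}

Such a group is an ascending union of finite simple groups of the same type.

\begin{theorem}[Hall {\cite{Ha}}]\label{thm:hall}
If $G$ is finitary but not linear, it is either the alternating group on an infinite set or a \emph{finitary classical group} $\SL(V,W,m)$, $\FSp(V,f)$, $\FSU(V,f)$ or $\FOmega(V,Q)$. In the latter cases $V$ has infinite dimension over a locally finite field, and the pairing $m$ or the form $f$ or $Q$ is nondegenerate.
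\end{theorem}

In characteristic two, an orthogonal group whose polar form has a nonzero radical is isomorphic to a symplectic group, since our fields are perfect. We always count it as symplectic.

A finitary classical group $G$ is a directed union of classical groups of finite dimension, in the following sense. Given a finite subset of $G$, we can write $V=U\oplus U'$, with $\dim U$ finite, even and as large as we wish, so that the subset lies in the subgroup $G(U)=\SL(U)$, $\Sp(U)$, $\SU(U)$ or $\Omega(U)$ of $G$, acting trivially on $U'$. Here $U'$ is $U^\perp$, or the annihilator of a subspace of $W$ dual to $U$. The finitary classical group $G(U')$ of the same kind is also a subgroup of $G$, and it centralizes $G(U)$.

\section{Classical groups of Lie type}\label{sec:classical}

For a vector space $V$ over a field $K$ and $c\in\GL(V)$, put $\norm{c}=\min_{\lambda\in K}\rk(c-\lambda)$. This depends only on the image of $c$ in $\PGL(V)$.

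\begin{proposition}\label{prop:rank}
Let $S$ be $\SL(V)$, $\Sp(V)$, $\SU(V)$ or $\Omega(V)$ for a finite vector space $V$, or let $S=\Alt_n$ permute the standard basis of $V=\FF_2^n$. If $w\in S\ast\langle x\rangle$ is as in \eqref{eq:word} and $\norm{c_j}>8l+24$ for all $j$, then $w(g)$ is nonscalar for some $g\in S$.
\end{proposition}

We need one fact from linear algebra.

\begin{lemma}\label{lem:eigen}
Let $A,Y\leq V$ and $\norm{c}>2\dim A+\codim Y$. Then for some $y\in Y$ the vectors $y,cy$ are linearly independent modulo $A$.
\end{lemma}

\begin{proof}
Suppose not, and let $Y'$ be a complement of $Y\cap A$ in $Y$. Each nonzero $y\in Y'$ satisfies $cy\equiv\lambda_yy$ modulo $A$ for a unique $\lambda_y$. Comparing $y$, $y'$ and $y+y'$ shows that $\lambda_y=\lambda$ is constant. So $(c-\lambda)Y'\subseteq A$, and $\rk(c-\lambda)\leq\dim A+\codim Y'\leq2\dim A+\codim Y$, a contradiction.
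\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Put $c_0=c_l$. It is enough to find $v_0,\dots,v_l$ such that the $2l+2$ vectors $v_j,c_jv_j$ are linearly independent and $S$ induces every even permutation of them. For then some $g\in S$ interchanges $c_{j-1}v_{j-1}$ and $v_j$ for $1\leq j\leq l$, the unused vectors $v_0,c_lv_l$ serving to correct the parity. Whatever the signs $\varepsilon_j$ are, $w(g)$ maps $c_0v_0$ to $c_lv_l$, so it is not scalar.

We choose the $v_j$ in turn. Let $X$ be the set of the $2j\leq2l$ vectors already obtained, and let $c=c_j$. If $S=\Alt_n$, then $c$ moves more than $4l$ basis vectors. Take for $v_j$ one of these outside $X\cup c^{-1}X$.

In the classical cases let $f$ be the bilinear or Hermitian form, with $f=0$ for $\SL(V)$. Call $v$ singular if $Q(v)=0$ in the orthogonal case, and if $f(v,v)=0$ otherwise. We keep $U=\langle X\rangle$ totally singular. The subspace $Y=(U+c^{-1}U)^\perp$ has codimension at most $4l$. Seven applications of Lemma~\ref{lem:eigen}, each with $\dim A\leq2l+12$, give $y_1,\dots,y_7\in Y$ such that the fourteen vectors $y_i,cy_i$ are independent modulo $U$. For every nonzero $v=\sum t_iy_i$, the vectors $v,cv$ are therefore perpendicular to $U$ and independent modulo $U$.

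Let $K_0$ be the fixed field of the involution of $K$ in the unitary case, and let $K_0=K$ otherwise. For $t_1,\dots,t_7\in K_0$, the conditions that $v$ be singular and that $f(v,cv)=0$ amount to at most three homogeneous quadratic equations over $K_0$. Since $3\cdot2<7$, the Chevalley--Warning theorem gives a nonzero solution $v_j$. Then $U+\langle v_j,cv_j\rangle$ is totally singular.

In the end we have a basis of a totally singular subspace. By Witt's theorem, each permutation of this basis extends to an isometry of $V$. Each even permutation is thus induced by the derived subgroup of the isometry group, which lies in $S$.
\end{proof}

\section{Algebraic groups}\label{sec:algebraic}

We refer to \cite{Ca,St} for Chevalley groups. Let $\Phi$ be an irreducible root system with highest root $\theta$. If $\Phi$ is simply laced, all its roots count as long. Let $\fg_\ZZ$ be the span of a Chevalley basis, with root vectors $e_\alpha$. For a commutative ring $R$, let $G_\Phi(R)\leq\SL(\fg_\ZZ\otimes R)$ be generated by the elements $x_\alpha(t)=\exp(t\ad e_\alpha)$ with $\alpha\in\Phi$ and $t\in R$. Over a field with more than three elements this is the simple Chevalley group of type $\Phi$.

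Over an algebraically closed field $k$, the simple group $\bG=G_\Phi(k)$ is a connected algebraic group. Its standard maximal torus $T$ is diagonal. Its standard Borel subgroup $B$ is triangular when the basis is ordered by height. We put $n_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$.

\subsection{Algebraically closed fields}

\begin{lemma}\label{lem:cell}
Every $1\neq c\in\bG$ has a conjugate in $Bn_\alpha B$ for some simple root $\alpha$.
\end{lemma}

\begin{proof}
The set $\Sigma=\{g\in\bG\mid c^g\in B\}$ is nonempty, because $c$ lies in a Borel subgroup. It is not all of $\bG$, because $\bG$ is simple. Now $\Sigma B=\Sigma$, and every element of $\bG$ is a product of elements of $B$ and elements $n_\alpha$ with $\alpha$ simple. So there are $g\in\Sigma$ and a simple root $\alpha$ with $gn_\alpha\notin\Sigma$. Then $c^{gn_\alpha}$ lies in the subgroup $B\cup Bn_\alpha B$ but not in $B$.
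\end{proof}

Call $c$ \emph{admissible} if the simple root $\alpha$ can be chosen long.

\begin{proposition}\label{prop:leading}
A word $w$ as in \eqref{eq:word} whose constants are admissible does not vanish identically on $\bG$.
\end{proposition}

\begin{proof}
If $\alpha$ is long, then $-\alpha$ is the only root $\beta$ for which $\beta+2\alpha$ is a root. Hence, in every characteristic,
\[
x_\alpha(t)=1+t\ad e_\alpha-t^2P_\alpha,
\]
where $P_\alpha$ sends $e_{-\alpha}$ to $e_\alpha$ and kills the other basis vectors. The Weyl group is transitive on long roots, so $P_\alpha$ is conjugate under $\bG$ to $P=P_\theta$.

An admissible element has a conjugate $bn_\alpha$ with $b\in B$ and $\alpha$ long. As $b$ is triangular, $bn_\alpha e_\alpha=-be_{-\alpha}$ has a nonzero $e_{-\alpha}$-coordinate. That is, $P_\alpha bn_\alpha P_\alpha\neq0$. The open sets $\{g\in\bG\mid Pc_j^gP\neq0\}$ are therefore nonempty. Since $\bG$ is irreducible, they have a common point $g$. Since $P$ has rank one, each $Pc_j^gP$ is a nonzero multiple of $P$. In the polynomial
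\[
w\bigl(gx_\theta(t)g^{-1}\bigr)^g=c_l^g\,x_\theta(\varepsilon_lt)\cdots c_1^g\,x_\theta(\varepsilon_1t),
\]
the coefficient of $t^{2l}$ is $\pm c_l^gP\cdots c_1^gP$, a nonzero multiple of $c_l^gP$. So $w$ is not constant on $\bG$.
\end{proof}

\subsection{Finite and infinite groups of Lie type}\label{subsec:lie}

Take $k=\overline{\FF}_p$. The finite simple group ${}^a\Phi(q)$ is the derived subgroup of the group $\bG^\sigma$ of fixed points of an endomorphism $\sigma=\tau\phi$, where $\sigma^a$ is the $q$-Frobenius map. Here $\phi$ raises matrix entries to a power $p^e\leq q^{1/a}$. The map $\tau$ is the identity, or a graph automorphism, which is conjugation by a matrix, or the exceptional endomorphism in one of the three Suzuki and Ree cases $(\Phi,p)=(B_2,2),(F_4,2),(G_2,3)$. In those three cases $\sigma$ permutes the cells $Bn_\alpha B$ of the simple roots, exchanging long and short.

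\begin{proposition}\label{prop:count}
If $\Phi$ is simply laced, or ${}^a\Phi$ is a Suzuki or Ree type, then all mixed identities of $G={}^a\Phi(q)$ have length $\Omega_\Phi(q^{1/a})$.
\end{proposition}

\begin{proof}
Every $1\neq c\in G$ is admissible. For simply laced $\Phi$ this is Lemma~\ref{lem:cell}. In the other cases, if $c^g$ lies in the cell of a short simple root, then $c^{\sigma(g)}=\sigma(c^g)$ lies in the cell of a long one.

Let $D=\dim\bG$. The order formulas give $\card{G}=\Omega_\Phi(q^{D/a})$. We may thus assume that a shortest mixed identity has length $l<\card{G}$, and take it in the form \eqref{eq:word}. Write $x^{-1}$ as the adjugate of $x$. By Proposition~\ref{prop:leading}, some entry of $w(x)-1$ is a polynomial of degree $O_\Phi(l)$ that vanishes on $G$ but not on $\bG$. The degree of $\bG$ is bounded independently of $p$, since Chevalley groups are defined over $\ZZ$. So the zero set $Z$ of this polynomial in $\bG$ has dimension at most $D-1$ and degree $O_\Phi(l)$. Here the degree of an algebraic set is the sum of the degrees of its components.

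B\'ezout's inequality \cite[Proposition~2.3]{HeS} says that any set of equations of degree at most $d$ cuts out of $Z$ a set of degree at most $d^{\dim Z}\deg Z$. The equations $\sigma(x)=x$ have degree $O_\Phi(q^{1/a})$, and they cut out a finite set containing $G$. Hence $\card{G}=O_\Phi(l\,q^{(D-1)/a})$, and so $l=\Omega_\Phi(q^{1/a})$.
\end{proof}

\begin{corollary}\label{cor:infinite}
A simple group of one of these types over an infinite locally finite field has no mixed identity.
\end{corollary}

\begin{proof}
The same word would be a mixed identity of ${}^a\Phi(q)$ for arbitrarily large $q$.
\end{proof}

\subsection{Short mixed identities}

There remain the untwisted types with two root lengths. We treat $C_n$ by hand, since we also need it in infinite dimension; compare \cite{To,BST1}.

\begin{proposition}\label{prop:symplectic}
The groups $\PSp(V)$ with $4\leq\dim V<\infty$ and $\FSp(V,f)$ with $\dim V=\infty$ have a mixed identity of length at most $8$.
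\end{proposition}

\begin{proof}
Write $V=H\perp H\perp V_0$ with $H$ a hyperbolic plane, and define $c(v_1,v_2,v_0)=(v_2,v_1,v_0)$. Then $f(v,cv)=f(v_1,v_2)+f(v_2,v_1)=0$ for all $v$, and so $f(v,yv)=0$ for every conjugate $y$ of $c$. Let $u$ be a symplectic transvection in the direction $v$. Then $u^y$ has the perpendicular direction $y^{-1}v$, so it commutes with $u$. Thus $[u^{c^x},u]$ vanishes identically. Both $c$ and $u$ are finitary and nonscalar, and the word is nontrivial by \eqref{eq:malnormal}.
\end{proof}

For the other types we begin over the complex numbers.

\begin{lemma}\label{lem:complex}
Let $k=\CC$ and $u=x_\theta(1)$. Suppose that $s\in T$ has order $2$ or $3$ and fixes $e_\alpha$ for every long root $\alpha$. Then $[[u^y,u],u]=1$ for every conjugate $y$ of $s$.
\end{lemma}

\begin{proof}
Let $\fg=\fg_\ZZ\otimes\CC$, with Killing form $\kappa$, and let $\mathcal{O}=\bG e_\theta$. Since $Be_\theta=\CC^\times e_\theta$, the image of $\mathcal{O}$ in $\mathbb{P}(\fg)$ is an image of $\bG/B$ and so is compact. By the Bruhat decomposition, each $v\in\mathcal{O}$ has the form $be_\alpha$ with $b\in B$ and $\alpha$ long. We first show that
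\begin{equation}\label{eq:isotropic}
\kappa(sv,v)=0\quad\text{for all }v\in\mathcal{O}.
\end{equation}

Write $v=v_0+v_1$, where $s$ fixes $v_0$ and $v_1$ lies in the sum of the other eigenspaces of $s$. As $v=be_\alpha$ has a nonzero $e_\alpha$-coordinate, $v_0\neq0$. Fix a Hermitian norm on $\fg$. By compactness, $\card{v}/\card{v_0}$ is bounded on $\mathcal{O}$. The elements $\exp(t\ad v_0)\in\bG$ commute with $s$ and fix $v_0$. So the entire curve $t\mapsto\exp(t\ad v_0)v$ lies in $\mathcal{O}$ and has constant first component $v_0$. It is therefore bounded, and constant by Liouville's theorem. Thus $[v_0,v]=0$, and hence $[v_1,v]=0$.

The vector $z=(s+s^{-1})v$ equals $2v_0-2v_1$ or $2v_0-v_1$, so $[v,z]=0$. Also $v=[h,v]$ for some $h\in\fg$, because this is true of $e_\theta$. Now \eqref{eq:isotropic} follows from
\[
2\kappa(sv,v)=\kappa(z,v)=\kappa(z,[h,v])=\kappa([v,z],h)=0.
\]

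For $y=s^g$, applying \eqref{eq:isotropic} to $v=ge_\theta$ gives $\kappa(y^{-1}e_\theta,e_\theta)=0$. Write $y^{-1}e_\theta=be_\alpha$ as above. Then $\kappa(e_\alpha,e_\theta)=0$, so $\alpha\neq-\theta$. We have $u^{yb}=x_\alpha(1)$ and $u^b=x_\theta(t)$ for some $t$. Since $\alpha$ and $\theta$ are long and not opposite, $i\alpha+j\theta$ with $i,j\geq1$ can be a root only for $i=j=1$. By the commutator formula, $[u^{yb},u^b]$ is trivial or lies in the root subgroup of the positive root $\alpha+\theta$. In both cases it commutes with $x_\theta(t)$.
\end{proof}

\begin{proposition}\label{prop:BFG}
Let $\Phi$ be $B_n$ \textup{(}$n\geq2$\textup{)}, $F_4$ or $G_2$, and let $E$ be a finite or countable field. Then $G_\Phi(E)$ has a mixed identity of length at most $16$.
\end{proposition}

\begin{proof}
We first find $c\in G_\Phi(\ZZ)$ that is conjugate in $G_\Phi(\CC)$ to an element $s$ as in Lemma~\ref{lem:complex}. Let $\varphi_\beta\colon\SL_2(\CC)\to G_\Phi(\CC)$ be the homomorphism attached to a root $\beta$. It maps $\SL_2(\ZZ)$ into $G_\Phi(\ZZ)$, and $h_\beta(t)=\varphi_\beta(\diag(t,t^{-1}))$ multiplies $e_\alpha$ by $t^{\langle\alpha,\beta^\vee\rangle}$. For $\alpha$ long and $\beta$ short, this exponent is divisible by $3$ in $G_2$ and by $2$ in $F_4$. Note also that if $s\in T$ negates $e_\beta$, then $x_\beta(1)s=x_\beta(\frac12)\,s\,x_\beta(-\frac12)$ is conjugate to $s$.

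\emph{Type $G_2$.} Take $\beta$ short, $s=h_\beta(e^{2\pi i/3})$ and $c=\varphi_\beta\left(\begin{smallmatrix}0&1\\-1&-1\end{smallmatrix}\right)$.

\emph{Type $F_4$.} Let $\beta,\gamma$ be the short simple roots. Take $s=h_\gamma(-1)$ and $c=x_\beta(1)s$.

\emph{Type $B_n$.} Let $\pm\beta_1,\dots,\pm\beta_n$ be the short roots. Put $\beta=\beta_n$ and $h=\prod_{j\leq n/2}h_{\beta_{2j-1}-\beta_{2j}}(-1)$. For $n$ even take $s=h$ and $c=x_\beta(1)h$. For $n$ odd, $h$ centralizes the image of $\varphi_\beta$, and we take $s=h_\beta(\sqrt{-1})h$ and $c=\varphi_\beta\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)h$. In both cases $s$ negates the short root vectors and fixes the long ones.

By Lemma~\ref{lem:complex}, the word $w=[[u^{c^x},u],u]$ with $u=x_\theta(1)$ vanishes on $G_\Phi(\CC)$. Let $R\subset\CC$ be a polynomial ring over $\ZZ$ in countably many variables. A surjection $R\to E$ induces a surjection $G_\Phi(R)\to G_\Phi(E)$, so the image of $w$ vanishes on $G_\Phi(E)$. The $e_\beta$-coordinate of $ce_{-\beta}$ and the $e_\theta$-coordinate of $ue_{-\theta}$ are $\pm1$. Hence $c$ and $u$ stay nontrivial in $G_\Phi(E)$, and the image of $w$ is a nontrivial word by \eqref{eq:malnormal}.
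\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Combine Propositions~\ref{prop:count}, \ref{prop:symplectic} and~\ref{prop:BFG}. The two cases $B_2(2)$ and $G_2(2)$, where the simple group is smaller than $G_\Phi(\FF_q)$, do not affect boundedness.
\end{proof}

\section{Nonlinear simple locally finite groups}\label{sec:nonlinear}

\subsection{Reduction to finitary groups}

\begin{proposition}\label{prop:finitary}
An infinite simple locally finite group $G$ with a mixed identity is finitary.
\end{proposition}

\begin{proof}
Take an identity $w$ as in \eqref{eq:word}. Let $F$ range over the finite subgroups of $G$ that contain its constants. By Theorem~\ref{thm:kegel}, $F$ embeds in the finite simple group $S_F=H_F/N_F$, on which the image of $w$ vanishes. By the classification of finite simple groups, we can realize $S_F$ in some $\PGL(V_F)$ in one of two ways. Either it is the image of a group $S$ from Proposition~\ref{prop:rank}, or it is cyclic, sporadic or of exceptional Lie type, and $\dim V_F$ is at most an absolute constant $d_0$. In both cases the image of some $c_j$ satisfies $\norm{c_j}\leq d=\max(d_0,8l+24)$.

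Choose an ultrafilter on the set of these $F$ that contains $\{F\mid F\supseteq F_0\}$ for every finite $F_0\subseteq G$. Let $V$ be the ultraproduct of the $V_F$, a vector space over the ultraproduct of their fields. By {\L}o\'s's theorem, the embeddings $F\to\PGL(V_F)$ give an embedding $G\to\PGL(V)$, under which $\norm{c_j}\leq d$ for some $j$.

If $\dim V$ is finite, then $G$ acts faithfully on $\End(V)$ and is linear. Otherwise $\FGL(V)$ contains no nontrivial scalar, so it embeds in $\PGL(V)$ as a normal subgroup. This subgroup contains $c_j\neq1$. Since $G$ is simple, it contains $G$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The list is complete.} Let $G$ have a mixed identity $w$, taken as in \eqref{eq:word}. If $G$ is linear, it is in (iv) by Theorem~\ref{thm:linear} and Corollary~\ref{cor:infinite}. If not, it is alternating or finitary classical by Proposition~\ref{prop:finitary} and Theorem~\ref{thm:hall}. We must exclude the finitary special linear, unitary and orthogonal groups over an infinite field $E$. In such a group the constants of $w$ lie in some $G(U)$ with $\dim U$ even and at least $8$. After enlarging $U$, each of them fixes a nonzero vector of $U$ and so is not scalar on $U$. Then $w$ gives a mixed identity of $G(U)$ modulo scalars. This is a simple group of type $A_n$, ${}^2A_n$, $D_n$ or ${}^2D_n$ over $E$, contrary to Corollary~\ref{cor:infinite}.

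\emph{The listed groups have mixed identities.} Propositions~\ref{prop:symplectic} and~\ref{prop:BFG} cover (iii) and (iv), since locally finite fields are countable. A group $G$ in (i) or (ii) is finitary over a finite field $\FF_q$; in (i), use the permutation module. Take $1\neq c\in G$ and put $d=\rk(c-1)$. Every commutator $h=[c,g]$ has $\rk(h-1)\leq2d$, so it is annihilated by a nonzero polynomial of degree at most $2d+1$. Its order is then at most $\card{\FF_q[h]}\leq q^{2d+1}$. Hence $[c,x]^N$ with $N=(q^{2d+1})!$ is a mixed identity.

\emph{Singularity.} Let $G$ be as in (i), (ii) or (iii), and let $w\in G\ast\mathbf{F}_r$ be any mixed identity, with content $\overline{w}$. Let $C$ be the centralizer in $G$ of the constants of $w$. For $g_1,\dots,g_r\in C$,
\[
1=w(g_1,\dots,g_r)=w(1,\dots,1)\,\overline{w}(g_1,\dots,g_r)=\overline{w}(g_1,\dots,g_r).
\]
Now $C$ contains the alternating group on a cofinite set, or a finitary classical group $G(U')$. So it contains $\Alt_n$ for every $n$, permuting points, basis vectors or hyperbolic pairs. Thus $\overline{w}$ vanishes on every finite group. Free groups are residually finite, so $\overline{w}=1$.
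\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} V.~V. Belyaev, \emph{Locally finite Chevalley groups}, in: Studies in group theory, Sverdlovsk, 1984, 39--50.

\bibitem{Bo} A.~V. Borovik, \emph{Embeddings of finite Chevalley groups and periodic linear groups}, Siberian Math. J. \textbf{24} (1983), 843--851.

\bibitem{BEST} H.~Bradford, K.~Ersoy, J.~Schneider and A.~Thom, \emph{Mixed identities for simple locally finite groups}, arXiv:2608.14537.

\bibitem{BST1} H.~Bradford, J.~Schneider and A.~Thom, \emph{The length of mixed identities for finite groups}, arXiv:2306.14532.

\bibitem{BST2} H.~Bradford, J.~Schneider and A.~Thom, \emph{Non-singular word maps for linear groups}, arXiv:2311.03981.

\bibitem{BGGT} E.~Breuillard, B.~Green, R.~Guralnick and T.~Tao, \emph{Expansion in finite simple groups of Lie type}, J. Eur. Math. Soc. \textbf{17} (2015), 1367--1434.

\bibitem{BK} R.~Brylinski and B.~Kostant, \emph{Nilpotent orbits, normality and Hamiltonian group actions}, J. Amer. Math. Soc. \textbf{7} (1994), 269--298.

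\bibitem{Ca} R.~W. Carter, \emph{Simple groups of Lie type}, Wiley, 1972.

\bibitem{EG} E.~W. Ellers and N.~Gordeev, \emph{Intersection of conjugacy classes with Bruhat cells in Chevalley groups}, Pacific J. Math. \textbf{214} (2004), 245--261.

\bibitem{GM} I.~Z. Golubchik and A.~V. Mikhalev, \emph{Generalized group identities in classical groups}, Zap. Nauchn. Sem. LOMI \textbf{114} (1982), 96--119.

\bibitem{Go} N.~L. Gordeev, \emph{Freedom in conjugacy classes of simple algebraic groups and identities with constants}, Algebra i Analiz \textbf{9} (1997), no.~4, 63--78.

\bibitem{Ha} J.~I. Hall, \emph{Periodic simple groups of finitary linear transformations}, Ann. of Math. \textbf{163} (2006), 445--498.

\bibitem{Hart} B.~Hartley, \emph{Simple locally finite groups}, in: Finite and locally finite groups, Kluwer, 1995, 1--44.

\bibitem{HS} B.~Hartley and G.~Shute, \emph{Monomorphisms and direct limits of finite groups of Lie type}, Quart. J. Math. Oxford (2) \textbf{35} (1984), 49--71.

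\bibitem{HeS} J.~Heintz and C.-P. Schnorr, \emph{Testing polynomials which are easy to compute}, Proc. 12th ACM Symposium on Theory of Computing, 1980, 262--272.

\bibitem{HO} M.~Hull and D.~Osin, \emph{Transitivity degrees of countable groups and acylindrical hyperbolicity}, Israel J. Math. \textbf{216} (2016), 307--353.

\bibitem{Ke} O.~H. Kegel, \emph{\"Uber einfache, lokal endliche Gruppen}, Math. Z. \textbf{95} (1967), 169--195.

\bibitem{LP} M.~Larsen and R.~Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. \textbf{24} (2011), 1105--1158.

\bibitem{Pa} D.~I. Panyushev, \emph{Projections of the minimal nilpotent orbit in a simple Lie algebra and secant varieties}, arXiv:2105.02709.

\bibitem{PVM} J.~Parkinson and H.~Van Maldeghem, \emph{Automorphisms and opposition in spherical buildings of exceptional type, I}, arXiv:2002.07977.

\bibitem{ST} J.~Schneider and A.~Thom, \emph{Word maps with constants on symmetric groups}, arXiv:2206.11956.

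\bibitem{St} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem{Th} S.~Thomas, \emph{The classification of the simple periodic linear groups}, Arch. Math. \textbf{41} (1983), 103--116.

\bibitem{To} G.~M. Tomanov, \emph{Generalized group identities in linear groups}, Math. USSR-Sb. \textbf{51} (1985), 33--46.

\end{thebibliography}

\end{document}
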